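\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{Large Deviations and Loss of Convexity for the Longest Common Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the length of the longest common subsequence of two independent random words satisfies a full large deviation principle. The result holds on every finite alphabet, for every alignment score with linear gap penalty (including the edit distance), and for independent letters as well as positive Markov sources. Superadditivity gives the upper tail. The difficulty is the lower tail, which we treat by a stitching procedure acting at many scales at once. For independent letters we obtain a variational formula for the lower-tail rate. Finally, we show that the rate function of the longest common subsequence of uniform words is not convex once the alphabet is large enough, so that it cannot be recovered from the limiting Laplace transform.
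\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L_n$ be the length of the longest common subsequence (LCS) of two independent uniform words of length $n$ on $K$ letters. Its study goes back to Chv\'atal and Sankoff \cite{CS}. By superadditivity, $L_n/n$ converges to a constant $\gamma_K$. Alexander \cite{Al} bounded the speed of convergence of the mean, and Kiwi, Loebl and Matou\v{s}ek \cite{KLM} proved that $\gamma_K\sqrt K\to2$. Deviations of order $n$ are exponentially unlikely on both sides of $\gamma_Kn$ \cite{AW}. One is thus led to ask whether they have an exponential rate, that is, whether $L_n/n$ satisfies a large deviation principle (LDP).

For the upper tail the answer is classical. Concatenating pairs of words with a long common subsequence produces another such pair, so that $\PP(L_n\ge an)$ is supermultiplicative. The resulting rate appears in the work of Arratia and Waterman \cite{AW} on local alignments and is studied further in \cite{GY,GHL}. For the lower tail, concatenation fails. The words $x=0^{n/2}1^{n/2}$ and $y=1^{n/2}0^{n/2}$ have an LCS of length $n/2$, whereas their $k$-fold repetitions have one of length at least $kn-n/2$. As far as we know, only bounds were available for this tail, and the existence of an LDP was open even for uniform binary words.

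The same asymmetry occurs in first-passage percolation. There the existence of a rate for the difficult tail was left open by Kesten \cite{Ke} and proved by Basu, Ganguly and Sly \cite{BGS}; see also \cite{Ve}. They find a scale at which most tiles of an atypical environment are homogeneous, and dilate the environment tile by tile. This cannot be copied for the LCS. The $n^2$ weights are functions of only $2n$ letters, so tiles can neither be sampled independently nor be repaired one at a time, and a single diagonal of exceptional tiles may carry the whole optimal alignment.

Our starting point is the method used by Fatras \cite{Fa} for the elephant random walk. In that work a trajectory is equipped with a macroscopic \emph{profile}, from which its likelihood can be read. Long trajectories are built from short ones by cutting them into time blocks and regrouping the pieces according to their block index. Unlike concatenation, this \emph{stitching} preserves the profile, and it yields the equality of the Ruelle--Lanford functions even though the final rate function may be non-convex. In the example above it produces $0^{kn/2}1^{kn/2}$ and $1^{kn/2}0^{kn/2}$, whose LCS has the desired length $kn/2$.

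In this article we adapt this scheme to alignment scores. The new obstacle is that the score is not additive: after stitching, an alignment can match pieces which it could not combine before. We show that, for each pair of regular blocks, this gain is small for all but a bounded number of piece lengths in a suitable list. The exceptional lengths depend on the pair, so we use \emph{all} the lengths side by side inside every block of the first word. The search for scales at which the score stabilises is inspired by \cite{BGS}, and our notion of regular block is close to the one in the regularity lemma for words of Axenovich, Person and Puzynina \cite{APP}.

\medskip
\noindent Intervals are intervals of integers, and words are indexed from $0$. We write $|w|$ for the length of a word $w$, and $w[S]$ for its factor on the interval $S$.

\subsection{Optimal alignments of random words}

Fix an alphabet $\A$ with $K$ letters and a function $\sigma:\A\times\A\to[0,1]$. The \emph{score} of two finite words is
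\[
L(u,v)=\max\Big\{\sum_{b=1}^{p}\sigma(u_{i_b},v_{j_b})\ :\ p\ge0,\ i_1<\dots<i_p,\ j_1<\dots<j_p\Big\}.
\]
The LCS corresponds to $\sigma(z,z')=\mathbf 1_{z=z'}$. If $\sigma$ equals $1$ on the diagonal and $1/2$ elsewhere, then $|u|+|v|-2L(u,v)$ is the edit distance. More generally, take a real scoring matrix $\sigma_0$ and a penalty $g_0$ for each unmatched letter. For words of given lengths, the optimal score is an affine function of $L$, with $\sigma$ proportional to $(\sigma_0+2g_0)_+$.

A \emph{source} is the law $P$ of a stationary $\A$-valued sequence which gives positive probability to every letter and satisfies, for some $c\ge0$ and all finite words $u,v$,
\begin{equation}\label{qb}
e^{-c}P(u)P(v)\le P(uv)\le e^{c}P(u)P(v).
\end{equation}
Here $P(u)$ is the probability that the sequence begins with $u$. We denote by $P_\ell$ the law of the first $\ell$ letters. Independent identically distributed letters correspond to $c=0$, and stationary Markov chains with positive transition probabilities also satisfy \eqref{qb}.

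Under $\PP$, let $X$ and $Y$ be independent, with sources $P$ and $P'$ satisfying \eqref{qb} for a common $c$. We set $L_n=L(X[0,n),Y[0,n))$.

\subsection{Main results}

Recall that $(L_n/n)$ satisfies an LDP with lower semicontinuous rate function $I$ if, for every Borel set $B\subseteq\mathbb R$,
\[
-\inf_{B^\circ}I\le\liminf_{n\to\infty}\frac1n\log\PP(L_n/n\in B)\le\limsup_{n\to\infty}\frac1n\log\PP(L_n/n\in B)\le-\inf_{\overline B}I.
\]
For $a\in\mathbb R$, define
\[
\lambda_-(a)=\limsup_{n\to\infty}\frac1n\log\PP(L_n\le an),\qquad \lambda_+(a)=\limsup_{n\to\infty}\frac1n\log\PP(L_n\ge an),
\]
and put $I_-(a)=-\lim_{\eps\downarrow0}\lambda_-(a+\eps)$ and $I_+(a)=-\lim_{\eps\downarrow0}\lambda_+(a-\eps)$.

\begin{theorem}[Existence of an LDP]\label{main}
For every finite alphabet, every $\sigma$ and all sources $P,P'$, the sequence $(L_n/n)$ satisfies an LDP with rate function $I=I_-+I_+$. Moreover,
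\begin{equation}\label{taillimit}
\lim_{n\to\infty}\frac1n\log\PP(L_n\le an)=-I_-(a)
\end{equation}
at every continuity point of the non-increasing function $I_-$, hence for all but countably many $a$.
\end{theorem}

The proof, given in Section~\ref{sec:ldp}, also describes how a low score is produced.

\begin{definition}[Profiles]
A \emph{profile} $\Pi$ consists of integers $R,\ell\ge1$ and probability measures $\mu_1,\dots,\mu_R,\nu_1,\dots,\nu_R$ on $\A^\ell$. For $N$ a multiple of $R\ell$, let $\QQ^\Pi_N$ be the law of two independent words of length $N$, each made of $R$ independent segments of equal length. The $i$-th segment of the first word is a concatenation of independent samples of $\mu_i$, and that of the second word a concatenation of independent samples of $\nu_i$. With $D$ denoting relative entropy, we set
\[
\Phi(\Pi)=\limsup_{N\to\infty}\frac1N\int L\,d\QQ_N^\Pi,\qquad H(\Pi)=\frac1{R\ell}\sum_{i=1}^R\big(D(\mu_i\|P_\ell)+D(\nu_i\|P'_\ell)\big).
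\]
\end{definition}

\begin{proposition}[Variational formula]\label{var}
If both sources have independent letters, then for every $a\ge0$,
\[
I_-(a)=\lim_{\eps\downarrow0}\ \inf\{H(\Pi):\Phi(\Pi)\le a+\eps\}.
\]
\end{proposition}

\noindent In particular, at the exponential scale nothing is gained in the lower tail by correlating the two words.

\begin{proposition}[Loss of convexity]\label{nonconvex}
There exists $K_0$ such that, for every $K\ge K_0$, the rate function of the LCS of two uniform words on $K$ letters is not convex on $[0,\gamma_K]$.
\end{proposition}

\noindent For these alphabets $I$ is not the Legendre transform of $t\mapsto\lim n^{-1}\log\EE e^{tL_n}$, so no argument of G\"artner--Ellis type can prove Theorem~\ref{main}. Both propositions are proved in Section~\ref{sec:prop}.

\begin{remark}
We do not prove that $I_-$ is continuous, and we do not decide whether $I$ is convex for binary words. The argument is specific to alignments of two words.
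\end{remark}

\noindent\textbf{Organisation of the paper.} Section~\ref{sec:prelim} gathers elementary facts. Section~\ref{sec:ldp} states the stitching estimate and derives the LDP from it. Section~\ref{sec:prop} studies the rate function. The stitching estimate, which is the core of the paper, is proved in Section~\ref{sec:stitch}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Cutting an alignment}

The definition of the score gives
\begin{equation}\label{basic}
0\le L(u,v)\le\min(|u|,|v|),\qquad L(uu',vv')\ge L(u,v)+L(u',v').
\end{equation}
Deleting a letter lowers $L$ by an amount in $[0,1]$. Consequently, changing a letter modifies $L$ by at most $1$.

When two words are each cut into $t$ blocks, we call $(i,j)\in\{1,\dots,t\}^2$ a \emph{cell}. Its \emph{column} is the $i$-th block of the first word, and its \emph{row} is the $j$-th block of the second.

\begin{lemma}[Decomposition along cells]\label{cut}
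Let $x$ and $y$ be cut into $t$ blocks each, and let $x[S]$, $y[T]$ be factors. One can split $S$ and $T$ into consecutive, possibly empty, intervals $S_1,\dots,S_p$ and $T_1,\dots,T_p$, with $p\le2t$, so that
\[
L(x[S],y[T])=\sum_{b=1}^pL(x[S_b],y[T_b]).
\]
Here $S_b$ lies in a block $i_b$ and $T_b$ in a block $j_b$. The cells $(i_b,j_b)$ are distinct and weakly increasing in both coordinates.
\end{lemma}

\begin{proof}
Read an optimal alignment from left to right, each step consuming a letter of $x[S]$, a letter of $y[T]$, or a matched pair. Assign to a step the cell containing the next letter of $x$ and the next letter of $y$, using the last block for a word that is exhausted. This cell is weakly increasing, so it takes at most $2t-1$ values. Grouping the steps by cell gives the inequality $\le$, and \eqref{basic} gives the converse.
\end{proof}

\noindent By \eqref{basic}, the terms whose cells lie in a given row or column add up to at most the length of the corresponding block. We use this repeatedly.

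\subsection{Relative entropy}

We need three standard facts about probability measures on finite sets.
\begin{enumerate}
\item[(E1)] The empirical law of $t$ independent samples of a measure $\pi$ on a set $\mathcal S$ takes at most $(t+1)^{|\mathcal S|}$ values. It equals $\mu$ with probability at most $e^{-tD(\mu\|\pi)}$ \cite[Section~2.1.1]{DZ}.
\item[(E2)] If $\mu$ is a measure on $\mathcal S^t$ with marginals $\mu_i$, then $\sum_iD(\mu_i\|\pi)\le D(\mu\|\pi^{\otimes t})$.
\item[(E3)] If $\mu(F)>0$, then $\log\pi(F)\ge-(D(\mu\|\pi)+\log2)/\mu(F)$.
\end{enumerate}
We write $\|\mu-\nu\|=\max_F|\mu(F)-\nu(F)|$ for the total variation distance.

\section{Existence of a large deviation principle}\label{sec:ldp}

\subsection{Ruelle--Lanford functions}

For $a\in\mathbb R$, let
\[
\underline s(a)=\inf_{\eps>0}\liminf_{n\to\infty}\frac1n\log\PP\big(|L_n/n-a|<\eps\big),
\]
and define $\overline s(a)$ in the same way with $\limsup$. If $\underline s=\overline s$ everywhere, then $(L_n/n)$ satisfies a weak LDP with rate function $-\overline s$ \cite[Theorem~4.1.11]{DZ}. This LDP is full, because $L_n/n$ takes its values in $[0,1]$.

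\subsection{Comparison of different lengths}

\begin{proposition}[Stitching estimate]\label{stitch}
Let $a\ge0$ satisfy $\lambda_-(a)>-\infty$, and let $\eps>0$. There exists a profile $\Pi$ with the following properties, where $N$ ranges over the multiples of $R\ell$.
\begin{enumerate}
\item $\QQ_N^\Pi\big(L\le(a+\eps)N\big)\to1$ as $N\to\infty$. \hfill{\footnotesize[score bound]}
\item $D(\QQ^\Pi_N\|P_N\otimes P'_N)\le(-\lambda_-(a)+\eps)N$. \hfill{\footnotesize[entropy bound]}
\end{enumerate}
\end{proposition}

\noindent We postpone the proof to Section~\ref{sec:stitch}.

\begin{lemma}[From upper to lower limits]\label{tails}
For all $a\in\mathbb R$ and $\eps>0$,
\begin{align}
\liminf_{N\to\infty}\frac1N\log\PP\big(L_N\le(a+\eps)N\big)&\ge\lambda_-(a),\label{low}\\
\liminf_{N\to\infty}\frac1N\log\PP\big(L_N\ge(a-\eps)N\big)&\ge\lambda_+(a).\label{up}
\end{align}
\end{lemma}

\begin{proof}
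For \eqref{low} we may assume that $\lambda_-(a)>-\infty$, which forces $a\ge0$. Apply Proposition~\ref{stitch} with $\eps'<\eps$. By (E3), along the multiples of $R\ell$,
\[
\liminf\frac1N\log\PP\big(L_N\le(a+\eps')N\big)\ge\lambda_-(a)-\eps'.
\]
Since $L_N$ is non-decreasing in $N$, an arbitrary $N$ can be rounded up to a multiple of $R\ell$. Letting $\eps'\downarrow0$ gives \eqref{low}.

For \eqref{up}, fix $n$ and put $k=\lfloor N/n\rfloor$. By \eqref{qb} and \eqref{basic},
\[
\PP(L_N\ge kan)\ge\big(e^{-2c}\,\PP(L_n\ge an)\big)^k.
\]
The left-hand side of \eqref{up} is therefore at least $(\log\PP(L_n\ge an)-2c)/n$, for every $n$.
\end{proof}

\subsection{From tails to local estimates}

\begin{lemma}[Interpolation]\label{interp}
If $n>1/\eps$, then
\[
\PP\big(L_n\le(a+\eps)n\big)\,\PP\big(L_n\ge(a-\eps)n\big)\le e^c(2n+1)\,\PP\big(|L_n/n-a|<2\eps\big).
\]
\end{lemma}

\begin{proof}
Take two independent pairs of words, each of law $P_n\otimes P'_n$. Turn the first pair into the second by replacing one letter at a time from left to right, first in one word and then in the other. By \eqref{qb}, each of the $2n+1$ pairs met on the way has a law bounded by $e^cP_n\otimes P'_n$. Successive scores differ by at most $1$. If the first score is at most $(a+\eps)n$ and the last is at least $(a-\eps)n$, then one of the scores is at distance less than $2\eps n$ from $an$. A union bound concludes.
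\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By inclusion of events, $\overline s\le-\max(I_-,I_+)$. Lemmas~\ref{tails} and~\ref{interp} give
\[
\liminf_{n\to\infty}\frac1n\log\PP\big(|L_n/n-a|<2\eps\big)\ge\lambda_-(a+\eps/2)+\lambda_+(a-\eps/2),
\]
so that $\underline s\ge-I_--I_+$. Since $\PP(L_n\le an)+\PP(L_n\ge an)\ge1$, at least one of $I_-(a)$ and $I_+(a)$ vanishes. Hence $\underline s=\overline s=-I$, and the LDP follows.

In \eqref{taillimit}, the upper limit is $\lambda_-(a)\le-I_-(a)$. By \eqref{low}, the lower limit is at least $\lambda_-(a-\eps)\ge-I_-(a-2\eps)$ for every $\eps>0$. The two bounds agree at continuity points of $I_-$.
\end{proof}

\section{Properties of the rate function}\label{sec:prop}

\subsection{The variational formula}

\begin{proof}[Proof of Proposition~\ref{var}]
For independent letters, $D(\QQ_N^\Pi\|P_N\otimes P_N')=NH(\Pi)$.

Suppose that $\Phi(\Pi)\le a+\eps$. Under $\QQ_N^\Pi$, the score is a function of $2N/\ell$ independent words, each of which influences it by at most $\ell$. Its variance is $O(N)$ by the Efron--Stein inequality, so $\QQ_N^\Pi(L\le(a+2\eps)N)\to1$. By (E3), $H(\Pi)\ge-\lambda_-(a+2\eps)$. Letting $\eps\downarrow0$ shows that the right-hand side of the formula is at least $I_-(a)$.

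Conversely, suppose that $I_-(a)<\infty$. Proposition~\ref{stitch}, applied at $a+\eps/2$ with tolerance $\eps/2$, gives a profile with $\Phi(\Pi)\le a+\eps$ and $H(\Pi)\le I_-(a)+\eps/2$.
\end{proof}

\subsection{Non-convexity for large alphabets}

In this subsection, $L$ is the LCS and all letters are independent and uniform. Giving disjoint halves of the alphabet to the two words yields a zero score, so
\begin{equation}\label{atzero}
I(0)\le-\log\frac{\lfloor K/2\rfloor\lceil K/2\rceil}{K^2}=2\log2+o(1)\qquad(K\to\infty).
\end{equation}
Also, $\PP(L_n\ge p)\le\binom np^2K^{-p}\le(e^2n^2/(p^2K))^p$, whence $\gamma_K\le e/\sqrt K$. We show that allowing a score of order $\sqrt{\omega/K}\,n$ saves much less than $\sqrt\omega$ on the cost \eqref{atzero}.

\begin{lemma}[Cost of a small score]\label{smallscore}
Fix $\omega\in(0,1)$ and let $\ell=\lceil\sqrt{K/\omega}\,\rceil$. For all sufficiently large $K$,
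\[
I_-\Big(\frac1{50\ell}\Big)\ge2\log2-8(5\omega)^{3/4}.
\]
\end{lemma}

\begin{proof}
Put $\ell'=\lceil K/\ell\rceil$. For large $K$ we have $K\le\ell\ell'\le2K$, $\ell\le\omega K$ and $\ell'\le2\omega\ell$. Let $n$ be large and $m=\lfloor n/\ell\rfloor$. Consider words $x,y$ of length $n$ with $L(x,y)\le n/(45\ell)$. Let $\mu$ and $\nu$ be the empirical laws of their first $m$ disjoint blocks of length $\ell$. By (E1), it is enough to prove that
\begin{equation}\label{goal}
\frac1\ell\big(D(\mu\|P_\ell)+D(\nu\|P_\ell)\big)\ge2\log2-8(5\omega)^{3/4}.
\end{equation}

\emph{Step 1: a letter-by-letter expression of the cost.} Let $U\sim\mu$, let $V\sim\nu$, and let $\iota$ be an independent uniform index in $[0,\ell)$. For $z\in\A$, consider the random variables
\[
f_{z,i}=K\Pr\big(U_i=z\mid U[0,i)\big),\qquad g_{z,i}=K\Pr\big(V_i=z\mid V[0,i)\big).
\]
Let $\psi(t)=\frac t2(1+\log\frac2t)$, with $\psi(0)=0$. Then $\psi\le1$, and $t^{1/4}\log(1/t)\le4/e$ gives $\psi(t)\le2(t\wedge1)^{3/4}$. Put $F_z=\EE\psi(f_{z,\iota})$ and $G_z=\EE\psi(g_{z,\iota})$.

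We have $t\log t=(1+\log2)t-2\psi(t)$ and $\sum_zf_{z,i}=\sum_zg_{z,i}=K$. By the chain rule, the left-hand side of \eqref{goal} therefore equals
\[
2\log2-\frac2K\sum_z(F_z+G_z-1).
\]
Since $F_z,G_z\le1$,
\[
F_z+G_z-1\le(F_z)_+\mathbf 1_{G_z\ge1/2}+(G_z)_+\mathbf 1_{F_z\ge1/2}.
\]
Let $\A'=\{z:G_z\ge1/2\}$. By Jensen's inequality and the symmetry between the two words, \eqref{goal} will follow from
\begin{equation}\label{overlap}
\frac1K\sum_{z\in\A'}\EE[f_{z,\iota}\wedge1]\le5\omega.
\end{equation}

\emph{Step 2: subsets of $\A'$ meet many blocks of $y$.} For $z\in\A'$, Jensen's inequality gives $\EE[g_{z,\iota}\wedge1]\ge4^{-4/3}\ge1/7$. Let $B\subseteq\A'$ have $\ell'$ elements, and set
\[
Z=\frac1K\sum_{i<\ell}\sum_{z\in B}(g_{z,i}\wedge1).
\]
Then $Z\le2$ and $\EE Z\ge1/7$. Let $\pi$ be the probability that $V$ contains a letter of $B$. Decomposing according to the first such letter,
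\[
\pi=\EE\sum_{i<\ell}\mathbf 1_{\{V[0,i)\text{ avoids }B\}}\sum_{z\in B}\frac{g_{z,i}}K\ \ge\ \EE\big[Z\,\mathbf 1_{\{V\text{ avoids }B\}}\big]\ \ge\ \frac17-2\pi.
\]
Thus at least $m/21$ blocks of $y$ contain a letter of $B$.

\emph{Step 3: proof of \eqref{overlap}.} Suppose that it fails. At any position of $U$, fewer than $\ell$ letters have already been seen. The expected number of distinct letters of $\A'$ in $U$ is therefore at least $\ell(5\omega-\ell/K)\ge2\ell'$. A block containing $d$ distinct letters of $\A'$ contains $\lfloor d/\ell'\rfloor$ disjoint factors, each with at least $\ell'$ distinct letters of $\A'$. Summing over the blocks, we find $m$ such disjoint factors in $x$.

Order these factors from left to right, and mark $(i,j)$ if the $i$-th factor shares a letter with the $j$-th block of $y$. By Step 2, at least $m^2/21$ pairs are marked. One of the $2m-1$ diagonals contains at least $m/42$ of them, so $L(x,y)\ge m/42$. For large $n$ this contradicts $L(x,y)\le n/(45\ell)$.
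\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonconvex}]
Fix $\omega$ so small that $8(5\omega)^{3/4}<\sqrt\omega\,(\log2)/150$, and put $a_*=1/(50\ell)$. Let $K$ be large. Lemma~\ref{smallscore} gives
\[
I(a_*)\ge I_-(a_*)>2\log2\,\big(1-\sqrt\omega/300\big)>0.
\]
In particular $a_*<\gamma_K$. Moreover, $a_*/\gamma_K\ge\sqrt K/(50e\ell)\ge\sqrt\omega/150$, and $I(\gamma_K)=0$. If $I$ were convex on $[0,\gamma_K]$, then \eqref{atzero} would give
\[
I(a_*)\le\big(1-\sqrt\omega/150\big)\big(2\log2+o(1)\big).
\]
This contradicts the previous bound for large $K$.
\end{proof}

\section{The stitching procedure}\label{sec:stitch}

This section proves Proposition~\ref{stitch}. We select a single pair of words with low score and cut it into blocks. Each block is then replaced by a much longer word, stitched from randomly chosen factors of that block. The order of the blocks is kept.

\subsection{Selection of a pair of words}

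A word $u\in\A^M$ is extended periodically to $\mathbb Z$. For $\ell\le h\le M$ and $i\in\mathbb Z$, define
\[
\mu_u^\ell=\frac1M\sum_{0\le j<M}\delta_{u[j,j+\ell)},\qquad e_u^{\ell,h}(i)=\Big\|\frac1h\sum_{i\le j<i+h}\delta_{u[j,j+\ell)}-\mu_u^\ell\Big\|,
\]
and let $\Delta_{\ell,h}(u)$ be the mean of $e_u^{\ell,h}$ over one period. By periodicity, any factor of length $\ell'$ at a fixed position in a sample of $\mu_u^\ell$ has law $\mu_u^{\ell'}$.

Let $x,y\in\A^n$, let $\ell$ divide $M$, with $2M\le n$, and put $m=\lfloor n/M\rfloor-1$. Given offsets $o,o'\in[0,M)$, the \emph{blocks} of $x$ and $y$ are
\[
u_i=x[o+(i-1)M,\,o+iM),\qquad v_i=y[o'+(i-1)M,\,o'+iM),\qquad1\le i\le m.
\]
The associated \emph{cost} is
\[
C_{\ell,M,o,o'}(x,y)=\frac M\ell\sum_{i=1}^m\big(D(\mu_{u_i}^\ell\|P_\ell)+D(\mu_{v_i}^\ell\|P'_\ell)\big).
\]

\begin{lemma}[A pair of low cost]\label{cheap}
Every non-empty set $E\subseteq\A^n\times\A^n$ contains a pair $(x,y)$ such that, for all $\ell,M,o,o'$ as above,
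\[
C_{\ell,M,o,o'}(x,y)\le-\log(P_n\otimes P_n')(E)+n\rho(\ell,M)+\log(2n^4),
\]
where $\rho(\ell,M)=8c/\ell+2K^\ell\log(M+1)/M$.
\end{lemma}

\begin{proof}
Put $t=M/\ell$. For $u\in\A^M$, let $\tau(u)$ be the empirical law of its $t$ consecutive disjoint factors of length $\ell$. Let $u^{(j)}$ be the rotation of $u$ by $j$ positions. Then $\mu_u^\ell$ is the average of $\tau(u^{(j)})$ over $0\le j<\ell$. By \eqref{qb},
\[
P(u)\le e^{2c}P(u^{(j)})\le e^{c(t+2)}P_\ell^{\otimes t}(u^{(j)}).
\]
The map $\mu\mapsto e^{tD(\mu\|P_\ell)}$ is convex, and rotations are bijections of $\A^M$. Hence (E1) gives
\[
\sum_uP(u)\,e^{tD(\mu_u^\ell\|P_\ell)}\le e^{c(t+2)}\sum_uP_\ell^{\otimes t}(u)\,e^{tD(\tau(u)\|P_\ell)}\le e^{c(t+2)}(M+1)^{K^\ell}.
\]
The same holds for $P'$. By stationarity and \eqref{qb}, decoupling the blocks costs at most a further factor $e^c$ per block. Since $t+3\le4t$, the expectation of $\exp C_{\ell,M,o,o'}$ under $P_n\otimes P_n'$ is at most $e^{n\rho(\ell,M)}$.

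By Markov's inequality, the stated bound fails for a given $(\ell,M,o,o')$ with probability at most $(P_n\otimes P_n')(E)/(2n^4)$. There are at most $n^4$ such quadruples, so some pair in $E$ satisfies all the bounds.
\end{proof}

Given $J\ge1$ and $\eta\in(0,1)$, a \emph{system of scales} is a sequence of powers of two $\ell_0,h_0,\ell_1,h_1,\dots,\ell_J,h_J,\ell_{J+1}=M$ such that
\begin{equation}\label{scales}
\ell_j\le\eta h_j\quad\text{and}\quad h_j\le\eta\ell_{j+1},\qquad0\le j\le J.
\end{equation}
A word $u\in\A^M$ is \emph{regular} if $\Delta_{\ell_j,h_j}(u)\le\eta$ for all $0\le j\le J$.

\begin{lemma}[Most blocks are regular]\label{regular}
Let $x^n,y^n\in\A^n$ be given for infinitely many $n$. Fix $J$, $\eta$ and a power of two $\ell_0$. There exist $h_0,\ell_1,\dots,\ell_J,h_J$ such that every sufficiently large power of two $M$ completes them into a system of scales with the following property. For infinitely many $n$, there are offsets for which each of $x^n$ and $y^n$ has at most $\eta m$ irregular blocks.
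\end{lemma}

\begin{proof}
Pass to a subsequence along which the frequency of every finite word, as a factor of $x^n$ and as a factor of $y^n$, converges. The limits are the laws of two stationary sequences $\xi$ and $\xi'$. Let $F_h^\ell$ be the empirical law of the factors $\xi[j,j+\ell)$, $0\le j<h$. By the ergodic theorem, as $h\to\infty$ it converges in $L^1$ to a shift-invariant random measure $F_\infty^\ell$.

Put $\eta'=\eta^2/(6(J+1))$. Choose $h_0,\ell_1,\dots,h_J$ successively, respecting \eqref{scales}, so that
\[
\EE\|F_h^{\ell_j}-F_\infty^{\ell_j}\|\le\eta'\qquad\text{for all }h\ge h_j,
\]
and so that the same holds for $\xi'$.

Let $u=\xi[0,M)$. We have $\|\mu_u^{\ell_j}-F_M^{\ell_j}\|\le\ell_j/M$. By stationarity, $\EE\,e_u^{\ell_j,h_j}(i)\le2\eta'+\ell_j/M$ for $0\le i\le M-2h_j$. Therefore, for $M$ large,
\[
\EE\,\Delta_{\ell_j,h_j}(u)\le2\eta'+3h_J/M\le3\eta'.
\]
By Markov's inequality, $u$ is irregular with probability at most $\eta/2$.

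It follows that, for large $n$ in the subsequence, at most $\eta mM$ positions of $x^n$ start an irregular factor of length $M$. One of the $M$ offsets thus has at most $\eta m$ irregular blocks. The same argument applies to $y^n$.
\end{proof}

\subsection{Construction of the stitched words}

\subsubsection{Choice of parameters}\label{param}

Fix $a$ and $\eps$ as in Proposition~\ref{stitch}, and write $\lambda=\lambda_-(a)$. Restrict $n$ to a sequence along which $n^{-1}\log\PP(L_n\le an)$ is finite and tends to $\lambda$. For each such $n$, let $(x^n,y^n)$ be given by Lemma~\ref{cheap} for the set $E=\{L\le an\}$. The remaining parameters are chosen in the following order.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cll}
\toprule
Step&Parameters&Requirement\\
\midrule
1&$\delta\in(0,1)$&$49\delta\le\eps$\\
2&$\theta\in(0,\delta]$&$4\theta^\delta<1$\\
3&$r$, then $J$ and $\eta\le\delta$&$r$ is a power of two and $4/r+r^4(1/J+8\eta)\le\delta\theta^3$\\
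4&$\ell_0$&a power of two with $\ell_0\ge\max(r,c/\delta)$\\
5&$h_0,\ell_1,\dots,h_J$&given by Lemma~\ref{regular}\\
6&$M$&as in Lemma~\ref{regular}, with $2K^{\ell_J}\log(M+1)\le\delta M$\\
7&$n,o,o'$&as in Lemma~\ref{regular}, with $n$ large enough for \eqref{chosen}\\
\bottomrule
\end{tabular}
\end{center}

\noindent Steps 4 and 6 give $\rho(\ell_J,M)\le9\delta$ and $1/M\le\delta$. Since $n/(mM)\to1$, in Step 7 we can ensure that $(x,y)=(x^n,y^n)$ satisfies
\begin{equation}\label{chosen}
L(x,y)\le(a+\delta)mM,\qquad C_{\ell_J,M,o,o'}(x,y)\le(-\lambda+10\delta)mM.
\end{equation}
All these objects are now fixed. The only quantity that will tend to infinity is the dilation factor $k$, a multiple of $J$. We put $s=kM/J$ and $N=kmM$.

\subsubsection{Definition of the stitching}

\begin{definition}[Stitched words]
For a block $u$ of $x$, let $X(u)=X^1X^2\cdots X^J$, where the segment $X^j$ has length $s$ and is a concatenation of independent samples of $\mu_u^{\ell_j}$. For a block $v$ of $y$, let $Y(v)=Y^1Y^2\cdots Y^J$, where every segment has length $s$ and is a concatenation of independent samples of $\mu_v^{\ell_J}$. Taking all samples independent, set
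\[
X^*=X(u_1)\cdots X(u_m),\qquad Y^*=Y(v_1)\cdots Y(v_m).
\]
\end{definition}

\noindent Both words have length $N$. Grouping the samples into words of length $M$, we see that $(X^*,Y^*)$ has law $\QQ_N^\Pi$, for a profile $\Pi$ with $R=mJ$ and $\ell=M$ which does not depend on $k$. As $k$ varies, $N$ runs through all the multiples of $R\ell$.

\subsection{Properties of the stitched words}

\subsubsection{The envelope of a pair of blocks}

Fix $u,v\in\A^M$, and let $U,V$ be independent uniform shifts of their periodic extensions. Put $g(p,q)=\EE L(U[0,p),V[0,q))$. For real $\alpha,\beta\ge0$, define
\begin{equation}\label{envelope}
\Gamma_\ell(\alpha,\beta)=\max\Big\{\sum t_{p,q}\,g(p,q)\ :\ t_{p,q}\ge0,\ \sum t_{p,q}\,(p,q)=(\alpha,\beta)\Big\},
\end{equation}
where the sums run over $(p,q)\in\{0,\dots,\ell\}^2\setminus\{(0,0)\}$. The function $\Gamma_\ell$ is positively homogeneous and superadditive, and $0\le\Gamma_\ell(\alpha,\beta)\le\min(\alpha,\beta)$. It is non-decreasing in $\alpha$, $\beta$ and $\ell$. Moreover, $g\le\Gamma_\ell$ on $\{0,\dots,\ell\}^2$.

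\begin{lemma}[The envelope is a lower bound]\label{average}
For $\ell\le h\le M$ and all finite intervals $S,T\subset\mathbb Z$,
\[
L(u[S],v[T])\ge\Gamma_\ell(|S|,|T|)-\sum_{i\in S}e_u^{\ell,h}(i)-\sum_{i\in T}e_v^{\ell,h}(i)-\frac\ell h\big(|S|+|T|\big)-2\ell-2h.
\]
\end{lemma}

\begin{proof}
The linear programme \eqref{envelope} has two equality constraints, so it has an optimal solution with at most two non-zero coefficients. Round them down. This gives consecutive intervals $S_b=[i_b,i_b+p_b)$ in $S$ and $T_b=[j_b,j_b+q_b)$ in $T$, with $p_b,q_b\le\ell$, such that
\[
\sum_bg(p_b,q_b)\ge\Gamma_\ell(|S|,|T|)-2\ell.
\]
For $d,d'\in[0,h)$, superadditivity and the effect of deleting letters give
\[
\sum_bL(u[S_b+d],v[T_b+d'])\le L(u[S+d],v[T+d'])\le L(u[S],v[T])+2h.
\]
Average over independent uniform $d$ and $d'$. The $b$-th summand takes its values in $[0,\min(p_b,q_b)]$, so its mean is at least
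\[
g(p_b,q_b)-p_b\,e_u^{\ell,h}(i_b)-q_b\,e_v^{\ell,h}(j_b).
\]
Finally, $e_u^{\ell,h}$ varies by at most $1/h$ between neighbouring sites. Hence $e_u^{\ell,h}(i_b)\le e_u^{\ell,h}(i)+\ell/h$ for every $i\in S_b$, and similarly for $v$. Summing over $b$ concludes.
\end{proof}

\subsubsection{Few scales are exceptional}

Write $\Gamma=\Gamma_{\ell_J}$, keeping in mind that it depends on $(u,v)$. The \emph{excess} of two finite words $w,w'$ is
\[
W(w,w')=\max_{S,T}\big\{L(w[S],w'[T])-\Gamma(|S|,|T|)\big\}\ge0,
\]
where the maximum is over all their factors, including the empty ones. We call $j\in\{1,\dots,J\}$ \emph{exceptional} for $(u,v)$ if
\[
\EE\,W\big(U[0,\ell_j),V[0,\ell_j)\big)>\theta^3\ell_j.
\]

\begin{lemma}[Pairs of regular blocks]\label{few}
Suppose that $u$ and $v$ are regular.
\begin{enumerate}
\item For all intervals $S,T\subseteq[0,M)$, we have $\Gamma(|S|,|T|)\le L(u[S],v[T])+8\eta M$.
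\item At most $\delta J$ indices are exceptional for $(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is Lemma~\ref{average} with $(\ell,h)=(\ell_J,h_J)$, combined with \eqref{scales} and regularity.

For the second, fix $j\in\{1,\dots,J\}$. Let $S,T\subseteq[0,\ell_j)$ be non-empty half-open intervals whose endpoints are multiples of $\ell_j/r$. Write their lengths as $\alpha\ell_j$ and $\beta\ell_j$, and set
\[
Z_{S,T}=L(U[S],V[T])-\Gamma_{\ell_{j-1}}(|S|,|T|).
\]
Since $g\le\Gamma_{\ell_j}$ on $\{0,\dots,\ell_j\}^2$, stationarity and homogeneity give
\[
\EE Z_{S,T}\le\ell_j\,\big(\Gamma_{\ell_j}-\Gamma_{\ell_{j-1}}\big)(\alpha,\beta).
\]
Now apply Lemma~\ref{average}, with $(\ell,h)=(\ell_{j-1},h_{j-1})$, to the randomly shifted intervals. By regularity, each of the two sums in that lemma has mean at most $\eta\ell_j$. With \eqref{scales}, we get $\EE(Z_{S,T})_-\le8\eta\ell_j$. Consequently,
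\begin{equation}\label{positive}
\frac1{\ell_j}\EE(Z_{S,T})_+\le\big(\Gamma_{\ell_j}-\Gamma_{\ell_{j-1}}\big)(\alpha,\beta)+8\eta.
\end{equation}

Two arbitrary subintervals of $[0,\ell_j)$ can be shrunk to intervals of this form, or to empty ones, by deleting at most $4\ell_j/r$ letters in total. As $\Gamma$ is monotone and dominates $\Gamma_{\ell_{j-1}}$,
\[
W\big(U[0,\ell_j),V[0,\ell_j)\big)\le\frac{4\ell_j}r+\sum_{S,T}(Z_{S,T})_+.
\]
The sum has at most $r^4$ terms, and the corresponding list of pairs $(\alpha,\beta)\in[0,1]^2$ is the same for every $j$. The differences in \eqref{positive} therefore telescope when summed over $j$, to at most $1$ for each pair. We obtain
\[
\frac1J\sum_{j=1}^J\frac1{\ell_j}\EE\,W\big(U[0,\ell_j),V[0,\ell_j)\big)\le\frac4r+r^4\Big(\frac1J+8\eta\Big)\le\delta\theta^3.
\]
The second item follows from Markov's inequality.
\end{proof}

\noindent Lemma~\ref{few} holds for \emph{every} pair of regular blocks. A statement about most pairs would not suffice, since an alignment visits at most $2m$ of the $m^2$ cells.

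\subsubsection{Stitching at one scale}

The next lemma only requires independent pieces in one of the two words.

\begin{lemma}[A small excess survives stitching]\label{onescale}
Let $U_1,U_2,\dots$ be independent identically distributed words of length $\ell$. Let $V_1,V_2,\dots$ be identically distributed words of length $\ell$, independent of the sequence $(U_i)$. Assume that $V_j$ and $V_{j'}$ are independent whenever $|j-j'|$ exceeds some constant. If $\EE W(U_1,V_1)\le\theta^3\ell$, then
\[
\lim_{t\to\infty}\Pr\big(W(U_1\cdots U_t,V_1\cdots V_t)\le6\delta t\ell\big)=1.
\]
\end{lemma}

\begin{proof}
Call a cell $(i,j)$ \emph{bad} if $W(U_i,V_j)>\theta\ell$. This has probability at most $\theta^2$. Call row $j$ \emph{poor} if the conditional probability that $(1,j)$ is bad, given $V_j$, exceeds $\theta$. This has probability at most $\theta$. By Chebyshev's inequality, with probability tending to one there are at most $2\theta t$ poor rows.

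A \emph{chain} is a sequence of cells which is strictly increasing in both coordinates. There are at most $4^t$ chains. Given $(V_j)$, the cells of a chain are bad independently of one another, because they lie in distinct columns. The probability that some chain consists of $\lceil\delta t\rceil$ bad cells outside the poor rows is thus at most $(4\theta^\delta)^t$, which tends to zero.

Assume that there is no such chain and that at most $2\theta t$ rows are poor. Take any two factors, on intervals $S$ and $T$, and decompose their score by Lemma~\ref{cut}.
\begin{itemize}
\item[-] Cells that are not bad contribute at most $\Gamma(|S|,|T|)+2t\theta\ell$, since $\Gamma$ is non-negative and superadditive.
\item[-] Bad cells in poor rows contribute at most $2\theta t\ell$.
\item[-] Among the remaining cells of the decomposition, choose a maximal family lying in distinct rows and distinct columns. It is a chain, so it has at most $\delta t$ cells. By maximality, its rows and columns cover all the remaining cells, which therefore contribute at most $2\delta t\ell$.
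\end{itemize}
The excess is at most $(4\theta+2\delta)t\ell\le6\delta t\ell$.
\end{proof}

\subsubsection{The score bound}

\begin{lemma}[Score of the stitched words]\label{score}
With probability tending to one as $k\to\infty$,
\[
L(X^*,Y^*)\le kL(x,y)+48\delta N.
\]
\end{lemma}

\begin{proof}
Let $u$ and $v$ be regular blocks of $x$ and $y$. Let $j$ be non-exceptional for $(u,v)$, and let $1\le j'\le J$. Cut the segment $Y^{j'}$ of $Y(v)$ into pieces of length $\ell_j$. Since $\ell_j$ divides $\ell_J$, these pieces have law $\mu_v^{\ell_j}$ and a finite range of dependence. Lemma~\ref{onescale} gives
\[
W(X^j,Y^{j'})\le6\delta s
\]
with probability tending to one. The number of choices of $u,v,j,j'$ does not depend on $k$, so we may assume that all these inequalities hold.

Apply Lemma~\ref{cut} to the $J$ segments of $X(u)$ and $Y(v)$. By Lemma~\ref{few}, at most $\delta J$ columns are exceptional, and each contributes at most $s$. The other cells number at most $2J$. By superadditivity of $\Gamma$,
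\begin{equation}\label{cellbound}
W(X(u),Y(v))\le\delta Js+12\delta Js=13\delta kM.
\end{equation}

Next apply Lemma~\ref{cut} to the $m$ blocks of length $kM$ of $X^*$ and $Y^*$. This writes $L(X^*,Y^*)$ as a sum of at most $2m$ terms $L(X^*[S_b],Y^*[T_b])$. The rows and columns coming from irregular blocks contribute at most $2\eta N$.

To bound the other terms, put $\hat x=u_1\cdots u_m$ and $\hat y=v_1\cdots v_m$. For an interval $S=[p,q)$, let
\[
\widehat S=\big[\lfloor p/k\rfloor,\lfloor q/k\rfloor\big),\qquad\widetilde S=\big[\lfloor p/k\rfloor,\lceil q/k\rceil\big).
\]
Then $|S|\le k|\widetilde S|$, and $\widetilde S\setminus\widehat S$ has at most one element. If $S$ lies in the $i$-th block of $X^*$, then $\widetilde S$ lies in the $i$-th block of $\hat x$. The same holds for $Y^*$ and $\hat y$. For a cell whose two blocks are regular, with envelope $\Gamma$, we combine \eqref{cellbound}, homogeneity and the first item of Lemma~\ref{few} to get
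\begin{align*}
L(X^*[S_b],Y^*[T_b])&\le k\,\Gamma(|\widetilde S_b|,|\widetilde T_b|)+13\delta kM\\
&\le k\big(L(\hat x[\widehat S_b],\hat y[\widehat T_b])+2+8\eta M+13\delta M\big).
\end{align*}
The intervals $\widehat S_b$ are consecutive, and so are the intervals $\widehat T_b$. By \eqref{basic}, the scores on the right add up to at most $L(\hat x,\hat y)\le L(x,y)$. Altogether,
\[
L(X^*,Y^*)\le kL(x,y)+\big(4/M+18\eta+26\delta\big)N\le kL(x,y)+48\delta N.\qedhere
\]
\end{proof}

\subsubsection{The entropy bound}

\begin{lemma}[Entropy of the stitched words]\label{entropy}
We have
\[
D(\QQ_N^\Pi\|P_N\otimes P_N')\le k\,C_{\ell_J,M,o,o'}(x,y)+3\delta N.
\]
\end{lemma}

\begin{proof}
Each stitched word consists of at most $N/\ell_0$ independent samples. By \eqref{qb}, its relative entropy with respect to its source is at most the sum of the relative entropies of these samples, plus $cN/\ell_0$.

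For every block $u$ of $x$ and every $j\le J$, (E2) and \eqref{qb} give
\[
\frac1{\ell_j}D\big(\mu_u^{\ell_j}\|P_{\ell_j}\big)\le\frac1{\ell_J}D\big(\mu_u^{\ell_J}\|P_{\ell_j}^{\otimes\ell_J/\ell_j}\big)\le\frac1{\ell_J}D\big(\mu_u^{\ell_J}\|P_{\ell_J}\big)+\frac c{\ell_0}.
\]
The samples in $X(u)$ therefore contribute at most $(kM/\ell_J)D(\mu_u^{\ell_J}\|P_{\ell_J})+ckM/\ell_0$. Those in $Y(v)$ contribute $(kM/\ell_J)D(\mu_v^{\ell_J}\|P'_{\ell_J})$. Summing over the blocks and using $c/\ell_0\le\delta$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{stitch}}

Choose the parameters as in Section~\ref{param}, and let $\Pi$ be the profile of the stitched words. Lemma~\ref{score} and \eqref{chosen} give
\[
\QQ_N^\Pi\big(L\le(a+49\delta)N\big)\longrightarrow1.
\]
Lemma~\ref{entropy} and \eqref{chosen} give
\[
D(\QQ_N^\Pi\|P_N\otimes P_N')\le(-\lambda_-(a)+13\delta)N.
\]
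Since $49\delta\le\eps$, these are the two required properties.\qed

\appendix
\section{List of notation}

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol&Description&Section\\
\midrule
$L$, $L_n$&Alignment score&1.1\\
$P$, $P'$, $c$&Sources and their decoupling constant&1.1\\
$\lambda_\pm$, $I_\pm$, $I$&Tail exponents and rate function&1.2\\
$\Pi$, $\QQ_N^\Pi$, $\Phi$, $H$&Profile, its law, its score and its entropy&1.2\\
$\underline s$, $\overline s$&Ruelle--Lanford functions&3.1\\
$\mu_u^\ell$, $\Delta_{\ell,h}$&Law of the factors of a block, irregularity&5.1\\
$\ell_j$, $h_j$, $M$&System of scales&5.1\\
$X^*$, $Y^*$&Stitched words&5.2\\
$\Gamma_\ell$, $W$&Envelope and excess&5.3\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{Al} K.~S. Alexander, \emph{The rate of convergence of the mean length of the longest common subsequence}, Ann. Appl. Probab. 4 (1994).
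\bibitem{AW} R.~Arratia and M.~S. Waterman, \emph{A phase transition for the score in matching random sequences allowing deletions}, Ann. Appl. Probab. 4 (1994).
\bibitem{APP} M.~Axenovich, Y.~Person and S.~Puzynina, \emph{A regularity lemma and twins in words}, J. Combin. Theory Ser. A 120 (2013).
\bibitem{BGS} R.~Basu, S.~Ganguly and A.~Sly, \emph{Upper tail large deviations in first passage percolation}, Comm. Pure Appl. Math. 74 (2021).
\bibitem{CS} V.~Chv\'atal and D.~Sankoff, \emph{Longest common subsequences of two random sequences}, J. Appl. Probab. 12 (1975).
\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{Fa} J.-L. Fatras, \emph{Large deviations and convexity transition for the multidimensional elephant random walk}, arXiv preprint, November 2026.
\bibitem{GHL} R.~Gong, C.~Houdr\'e and J.~Lember, \emph{Lower bounds on the generalized central moments of the optimal alignments score of random sequences}, J. Theoret. Probab. 31 (2018).
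\bibitem{GY} S.~Grossmann and B.~Yakir, \emph{Large deviations for global maxima of independent superadditive processes with negative drift and an application to optimal sequence alignments}, Bernoulli 10 (2004).
\bibitem{Ke} H.~Kesten, \emph{Aspects of first passage percolation}, Lecture Notes in Math. 1180, Springer, 1986.
\bibitem{KLM} M.~Kiwi, M.~Loebl and J.~Matou\v{s}ek, \emph{Expected length of the longest common subsequence for large alphabets}, Adv. Math. 197 (2005).
\bibitem{Ve} J.~Verges, \emph{Large deviation principle at speed $n^d$ for the random metric in first-passage percolation}, arXiv preprint, 2024.
\end{thebibliography}

\end{document}
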